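\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\DD{\mathcal{D}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\p{\partial}
\begin{document}

\centerline{\LARGE\bf Construction and classification of integrable}
\vskip0.4cm
\centerline{\LARGE\bf Whitham type hierarchies in all genera}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}
\medskip

In every genus we construct Whitham type hierarchies from a line bundle with a meromorphic connection and a flat subbundle of its twisted cohomology, and we prove that they are integrable by hydrodynamic reductions. We then prove the converse. A quasi-linear system that is integrable by hydrodynamic reductions, with a non-degenerate Gibbons--Tsarev system and an algebraic dispersion curve other than a line, is a quotient of one of these hierarchies.

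\tableofcontents

\newpage

\section{Introduction}

This paper is concerned with finding all integrable quasi-linear systems
\begin{equation}\label{sys}
\sum_{a=1}^N A_a(v)\frac{\p v}{\p t_a}=0,\qquad N\geq 3,
\end{equation}
where $v=(v_1,\dots,v_n)$ are the unknowns and the $A_a$ are rectangular matrices. Two notions of integrability are in use. One asks for a pseudo-potential representation, and leads to Whitham type hierarchies. The other asks for sufficiently many hydrodynamic reductions, parametrized by solutions of a Gibbons--Tsarev system \cite{GT,FK1}. Ferapontov and Khusnutdinova \cite{FK2} proved that the two notions agree for two equations with two unknowns. The same is known for several other special classes; see \cite{Cal} for references.

The basic example in arbitrary genus is Krichever's universal Whitham hierarchy \cite{Kr}. Wider families of hypergeometric type were found in genus zero and one by Odesskii \cite{O08} and by Odesskii and Sokolov \cite{OS1,OS2}, who also found their hydrodynamic reductions. In \cite{O13} Odesskii wrote these potentials as integrals and proposed an analogue in higher genus. Proposition 3 of that paper states that, for generic exponents, a curve of genus $g$ with $r$ punctures gives a hierarchy with $3g-3+r$ fields, $2g-2+r$ times and $3g-3+r$ equations. Its integrability by hydrodynamic reductions is posed there as a problem. Later, in \cite{O17}, Odesskii introduced GT structures, constructed one on the moduli space of punctured curves, and proved that the universal Whitham hierarchy is integrable by hydrodynamic reductions. That paper is the closest to the present one, and we use its language throughout.

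In the opposite direction, Odesskii and Sokolov \cite{OS3} (see also \cite{OS4}) proposed to classify the systems (\ref{sys}) in two steps: first the Gibbons--Tsarev systems, and then the characteristic speeds for each of them. They conjectured that, up to the addition of marked points, a single Gibbons--Tsarev system serves all generic systems whose dispersion curve has a given genus.

We obtain the following results.
\begin{itemize}
\item We construct hierarchies for any genus, any defect, any multiplicities of the punctures and complex exponents, under explicit conditions in place of genericity. We count their times and equations and prove that they are integrable by hydrodynamic reductions (Proposition 1). This contains Proposition 3 of \cite{O13}, with a necessary correction of the integrand (Remark 2), and solves the problem posed there.
\item On the moduli spaces of curves, these are the only integrable hierarchies with algebraic characteristic speeds (Proposition 2).
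\item Let a system (\ref{sys}) have a non-degenerate Gibbons--Tsarev system and an algebraic dispersion curve other than a line. Then its GT structure comes from a moduli space of curves (Proposition 3), and the system is a quotient of one of our hierarchies (Proposition 4). This proves the conjecture of \cite{OS3} in the non-degenerate case. It also shows that hydrodynamic reductions imply a pseudo-potential representation, for any number of unknowns, after finitely many fields are added.
\end{itemize}

The paper is arranged as follows. Section 2 collects definitions. Section 3 describes the GT structure on the moduli space of curves with jets of local coordinates. The hierarchies are constructed in Section 4. Potentials are classified in Section 5, and GT structures and integrable systems in Section 6, which ends with the cases that we leave open.

\section{Whitham type hierarchies and Gibbons--Tsarev systems}

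All objects are complex analytic. The fields $v$ run over a ball $B\subset\C^n$, which we replace, whenever convenient, by a smaller ball around a generic point. Let $X\to B$ be a fibration with one-dimensional fibers and let $z$ be a coordinate on the fibers. Differentials of functions on $X$ are taken along the fibers.

Potentials $P_a(z,v)$ define a {\it Whitham type hierarchy} as the compatibility conditions of the equations $\p\Psi/\p t_a=P_a(z,v)$, from which $z$ is to be eliminated. For three times these conditions say that, identically in $z$,
\begin{equation}\label{comp}
\sum_{a,b,c=1}^3\varepsilon_{abc}\,P_a'(z)\,\zeta_c(P_b)(z)=0,\qquad \zeta_c=\frac{\p v}{\p t_c}\in T_vB.
\end{equation}

A {\it GT structure} \cite{O17} is a family of vector fields on $X$,
$$\DD(p)=G(p)+f(p,z)\p_z,\qquad G(p)=\sum_{l=1}^nG_l(p,v)\frac{\p}{\p v_l},$$
such that $f(p,z)-1/(p-z)$ is holomorphic near the diagonal and
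\begin{equation}\label{gt}
\begin{split}
[\DD(p_1),\DD(p_2)]={}&f(p_2,p_1)\DD'(p_1)+2f(p_2,p_1)_{p_1}\DD(p_1)\\
&-f(p_1,p_2)\DD'(p_2)-2f(p_1,p_2)_{p_2}\DD(p_2).
\end{split}
\end{equation}
Here $p$ is a point of the same fiber as $z$, and $\DD(p)$ is a quadratic differential in $p$. The definition is independent of coordinates \cite[Proposition 3.4]{O17}. On expressions that are quadratic differentials in $p_2$ and functions in $z$, the Lie derivative along $\DD(p_1)$ is
$$\DD_1=G(p_1)+f(p_1,z)\p_z+f(p_1,p_2)\p_{p_2}+2f(p_1,p_2)_{p_2}.$$
Define $\DD_2$ by exchanging $p_1$ and $p_2$. Then (\ref{gt}) means that
\begin{equation}\label{sym}
\DD_1\big(\DD(p_2)\varphi\big)=\DD_2\big(\DD(p_1)\varphi\big)\quad\text{for every function }\varphi(z,v).
\end{equation}

By \cite[Proposition 4.1]{O17}, relation (\ref{gt}) is equivalent to the compatibility of the Gibbons--Tsarev system
\begin{equation}\label{gts}
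\p_iv=\beta_iG(p_i),\qquad \p_ip_j=\beta_if(p_i,p_j),\qquad \p_i\beta_j=2\beta_i\beta_jf(p_i,p_j)_{p_j}\quad(i\ne j),
\end{equation}
where $\p_i=\p/\p R^i$ and the number of variables $R^i$ is arbitrary. Moreover, every {\it non-degenerate} Gibbons--Tsarev system, that is, one with a simple pole on the diagonal, has this form. We consider only these.

The system (\ref{sys}) is {\it integrable by hydrodynamic reductions} if there are a GT structure, functions $F_1=1,F_2,\dots,F_N$ on $X$ (the characteristic speeds) and a function $\rho$ such that
\begin{gather}
\sum_aF_a(p)A_aG(p)=0,\label{char}\\
\DD(p)F_a(z)=\rho(p,z)\big(F_a(p)-F_a(z)\big),\qquad a=1,\dots,N.\label{speed}
\end{gather}
For each solution of (\ref{gts}), the flows $R^i_{t_a}=F_a(p_i)R^i_{t_1}$ then commute by (\ref{speed}) and give solutions of (\ref{sys}) by (\ref{char}). The curve $p\mapsto(F_1:\dots:F_N)$ is the {\it dispersion curve}.

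For a Whitham type hierarchy, integrability by hydrodynamic reductions means \cite[Section 5]{O17} that there are a GT structure and a function $\lambda$ with
\begin{equation}\label{pot}
\DD(p)P_a(z)=\lambda(p,z)P_a'(p)\quad\text{for all }a.
\end{equation}
Differentiating in $z$, we see that (\ref{pot}) implies (\ref{speed}) with $F_a=P_a'/P_1'$ and $\rho=\DD(p)(dP_1)/dP_1$.

We will need two elementary facts. First, for a 1-form $w=w(z,v)dz$ and $\alpha=w'/w$, the Lie derivative satisfies
\begin{gather}
\frac{\DD(p)w}{w}=G(p)\log w+f\alpha+f_z=\frac1{(p-z)^2}+\frac{\alpha(z)}{p-z}+O(1),\label{lie}\\
\Big(\frac{\DD(p)w}{w}\Big)_z=G(p)\alpha+(f\alpha)_z+f_{zz}.\label{liez}
\end{gather}
Second, let $\ell$ be a linear combination of the $F_a$ with constant coefficients. The substitution
\begin{equation}\label{proj}
F_a\to F_a/\ell,\qquad \rho\to\rho\,\ell(p)/\ell(z),\qquad w\to\ell w
\end{equation}
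preserves (\ref{speed}), the forms $F_aw$, and the difference $\rho-\DD(p)w/w$. If the $F_a$ are meromorphic, we can use it to make all of them holomorphic along any given section of $X\to B$.

\section{The moduli space of curves with jets}

Let $\E$ be a compact Riemann surface of genus $g\ge0$ with canonical bundle $K$. Let $D=d_1u_1+\dots+d_ru_r$ be an effective divisor of degree $|D|$, possibly zero, with $H^0(K^{-1}(-D))=0$. At each $u_i$ fix a local coordinate $x_i$, vanishing at $u_i$ and given modulo $x_i^{d_i}$. For $d_i=1$ this is no extra information.

By standard deformation theory these data have a universal deformation $X\to B$, whose Kodaira--Spencer map $T_vB\to H^1(K^{-1}(-D))$ is an isomorphism. We write $M_{g,D}$ for such a ball $B$. Its dimension is
$$n=3g-3+|D|.$$
We choose representatives $x_i$ that are holomorphic on $X$. A meromorphic vector field on $X$ along a fiber is called {\it admissible} if it projects to a single tangent vector of $B$, is holomorphic near $D$, and sends each $x_i$ to $O(x_i^{d_i})$. If $y$ is a section disjoint from $D$, we give it multiplicity $d_y=0$ and any coordinate $x$ vanishing along it. For $y=u_i$ we put $d_y=d_i$ and $x=x_i$.

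The following structure is the one found in \cite{O17}, where higher multiplicities are obtained by colliding points. The vector $G(p)$ is the Schiffer variation at $p$. We give a proof because we need the precise orders of the poles.

{\bf Lemma 1.} For $p\notin D$ there is a unique admissible field $\DD(p)=G(p)+f(p,z)\p_z$ whose only pole is $\p_z/(p-z)$. These fields form a GT structure, and they have the following properties.

(a) The map $\xi\mapsto\langle\xi,G(p)\rangle$ identifies $T_v^*B$ with $H^0(K^2(D))$. In particular, the vectors $G(p)$ span $T_vB$.

(b) For $z\notin D$ and any function $\varphi$, the quadratic differential $p\mapsto\DD(p)\varphi(z)$ belongs to $H^0(K^2(D+z))$.

(c) Near a section $y$ as above, $f(p,x)=f_y(p)x^{d_y}+O(x^{d_y+1})$ with $f_y\notin H^0(K^2(D))$.

{\bf Proof.} Holomorphic admissible fields form an extension of the constant sheaf $T_vB$ by $K^{-1}(-D)$. Its connecting homomorphism is the Kodaira--Spencer map. Hence there is no non-zero holomorphic admissible field on the whole fiber, and every vertical principal part outside $D$ belongs to exactly one admissible field. This defines $\DD(p)$. Up to sign, $G(p)\in H^1(K^{-1}(-D))$ is the class of $\p_z/(p-z)$, so (a) is Serre duality.

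Adding a point, or one more coefficient of a jet, gives the moduli space for $D+z$ or $D+y$. By uniqueness, its vector $G(p)$ is the one induced by $\DD(p)$. Now (a) for $D+z$ gives (b). On the space for $D+y$, the component of $G(p)$ along the new coordinate is $\pm f_y(p)$, so (a) for $D+y$ gives (c).

Both sides of (\ref{gt}) are admissible. At $z=p_2$ both have the principal part
$$\Big(\frac{f(p_1,p_2)}{(p_2-z)^2}-\frac{2f(p_1,p_2)_{p_2}}{p_2-z}\Big)\p_z,$$
and by symmetry they also agree at $z=p_1$. So their difference is zero. $\Box$

\section{Hierarchies in arbitrary genus}

A {\it type} consists of the following data, all independent of $v\in B=M_{g,D}$:
\begin{itemize}
\item a character $\chi:\pi_1(\E\setminus D)\to\C^*$;
\item numbers $s_i\in\C$ such that $\chi$ takes the value $\exp(2\pi\sqrt{-1}\,s_i)$ on the loop around $u_i$;
\item polynomials $\Omega_i$ of degree less than $d_i$, without constant term.
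\end{itemize}
Put $e_i=x_i^{s_i}\exp\Omega_i(1/x_i)$. Let $M$ be the line bundle on $\E$ whose local sections are the multivalued holomorphic functions on $\E\setminus D$ with multipliers $\chi$ which, near each $u_i$, equal $e_i$ times a holomorphic function. Another choice of the representative $x_i$ multiplies $e_i$ by a unit, so $M$ is well defined. The residue theorem for the logarithmic differential of a meromorphic section gives $\deg M=-\sum s_i$. Put
$$L=K\otimes M(D),\qquad k=g-1-\deg M,$$
so that $\deg L=n-k$. The differential $d$ maps $M$ to $L$. Thus $M$ is a line bundle with a connection whose poles are bounded by $D$, deformed isomonodromically. Similarly, $d$ maps $M^{-1}(-D)$ to $K\otimes M^{-1}$. Set $\epsilon=1$ if the constant function $1$ is a holomorphic section of $M^{-1}(-D)$, and $\epsilon=0$ otherwise. This number depends only on the type.

Assume that $H^0(M)=0$. This is an open condition on $v$, and it gives $\dim H^1(M)=k$. We call $k$ the {\it defect}.

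Let $\PP_v$ be the space of meromorphic functions $h$ on the universal covering of $\E\setminus D$ such that $dh$ is a meromorphic section of $L$ with no poles at the points of $D$. It has two subspaces: the space $\PP_v^0$ of holomorphic functions, and the space $\MM_v$ of meromorphic sections of $M$ with no poles at the points of $D$. Put $H_v=\PP_v/\MM_v$. Taking principal parts gives an exact sequence
\begin{equation}\label{exact}
0\to\PP_v^0\to H_v\stackrel{\pi}{\to}H^1(M).
\end{equation}
The space $H_v$ is a version of twisted de Rham cohomology (compare \cite{AK,Wa}) that retains the constant of integration. The connection in the next lemma is its Gauss--Manin connection.

{\bf Lemma 2.} The spaces $H_v$ form a holomorphic bundle $H$ of rank $2g-1+|D|+\epsilon$. It has a flat connection given by $\nabla_\zeta[h]=[\hat\zeta h]$, where $\hat\zeta$ is any admissible lift of $\zeta\in T_vB$.

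{\bf Proof.} Take a divisor $Y$ of $l$ distinct points outside $D$, with $l$ so large that $H^1(M(Y))$ and $H^1(L(2Y))$ vanish for reasons of degree. Each class in $H_v$ has a representative with at most simple poles on $Y$ and no other poles. It is unique modulo $H^0(M(Y))$. The differentials of these representatives are exactly the sections of $L(2Y)$ with zero residues on $Y$.

By Serre duality, a linear relation among the $l$ residues of the sections of $L(2Y)$ is given by some $\sigma\in H^0(M^{-1}(-D))$ such that $d\sigma$ vanishes on $Y$. Then $d\sigma$ lies in $H^0(KM^{-1}(-Y))=H^1(M(Y))^*=0$, so $\sigma$ is constant. Hence there are exactly $\epsilon$ independent relations, and
$$\dim H_v=1+(\deg L+2l+1-g)-(l-\epsilon)-(\deg M+l+1-g)=2g-1+|D|+\epsilon.$$
All the dimensions used here are independent of $v$. By Grauert's theorem, $H$ is a holomorphic bundle whose local sections are represented by families $h(z,v)$.

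Admissible lifts exist by Lemma 1(a). Near $u_i$, in the coordinates $(x_i,v)$, such a lift has the form $\zeta+O(x_i^{d_i})\p_{x_i}$, and $e_i$ does not depend on $v$. Since $\chi$ is also constant, $\hat\zeta$ sends families in $\PP$ to $\PP_v$ and families in $\MM$ to $\MM_v$. Two lifts differ by a vertical field vanishing on $D$. The contraction of such a field with $dh$ lies in $\MM_v$. Thus $\nabla$ is well defined. It is flat because the bracket of admissible lifts of two vector fields is an admissible lift of their bracket. $\Box$

Let $W\subset H$ be a flat subbundle such that $\pi:W\to H^1(M)$ is an isomorphism. For $k=0$ this means $W=0$. If $H^1(L)=0$, then $\pi$ is onto, and we may take any complement to $\PP_v^0$ at one point and extend it by parallel transport.

By (\ref{exact}), $H=\PP^0\oplus W$. We call a family $P\in\PP^0$ a {\it potential} of $(M,W)$ if its class in $H/W$ is flat. Constants are potentials, and they give trivial times. With a collection of potentials $P_a$ we associate, by means of Lemma 1(a), the quasi-linear system
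\begin{equation}\label{rel}
\sum_a\Big\langle\xi_a,\frac{\p v}{\p t_a}\Big\rangle=0\quad\text{for all }\xi_a\in H^0(K^2(D))\text{ with }\sum_a\xi_a\,dP_a=0.
\end{equation}
The type is called {\it non-resonant} if for each $i$ either $d_i\geq2$ and $\deg\Omega_i=d_i-1$, or $d_i=1$ and $s_i$ is not a positive integer.

{\bf Proposition 1.} Let $H^0(M)=0$ and let $W$ be as above.

(a) The potentials of $(M,W)$ define a Whitham type hierarchy with $n=3g-3+|D|$ fields and $2g-2+|D|-k+\epsilon$ non-trivial times.

(b) They satisfy (\ref{pot}) for the GT structure of Lemma 1. So the hierarchy and the systems (\ref{rel}) are integrable by hydrodynamic reductions.

(c) Take three potentials whose differentials are linearly independent and have no common zero as sections of $L$. Then (\ref{rel}) consists of exactly $n+k$ independent equations, and it implies the compatibility conditions (\ref{comp}). If $k=0$ or the type is non-resonant, it is equivalent to them.

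{\bf Proof.} (a) Potentials correspond bijectively to flat sections of $H/W$. It remains to use Lemma 2 and discard the constants.

(b) Fix a point $p$ of the covering. Since $\pi|_W$ is bijective, there is a unique $\lambda(p,\cdot)\in\PP_v$ with class in $W$ whose poles lie over the image of $p$ in $\E$ and whose principal part at $p$ is $1/(p-z)$. Let $P$ be a potential. The function $\DD(p)P-P'(p)\lambda(p,\cdot)$ has no poles. Its class lies in $W$, because $[\DD(p)P]=\nabla_{G(p)}[P]\in W$. As $\PP^0\cap W=0$, this function vanishes, which is (\ref{pot}). Condition (\ref{char}) holds for (\ref{rel}) by definition.

(c) Let $R$ be the kernel of the surjection $\mathcal O^3\to L$ given by the $dP_a$. It has rank two and determinant $L^{-1}$, so $R^*=R\otimes L$. The equations (\ref{rel}) form the space $H^0(R\otimes K^2(D))$. We have
$$H^1(R\otimes K^2(D))^*=H^0(R\otimes M)\subset H^0(M)^3=0.$$
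By Riemann--Roch, the number of equations is $3n-(n+\deg L)=n+k$.

We use vector notation in $\C^3$, with $P'=(P_1',P_2',P_3')$. Write $\zeta_c=\sum_jy_{jc}G(p_j)$ with distinct points $p_j$ and vectors $y_j\in\C^3$. Replacing $G(p_j)$ by $\DD(p_j)$ does not change the left side of (\ref{comp}). So by (\ref{pot}), condition (\ref{comp}) reads
\begin{equation}\label{mu}
P'(z)\cdot\mu(z)=0,\qquad \mu(z)=\sum_j\lambda(p_j,z)\,P'(p_j)\times y_j.
\end{equation}
By linear duality, the solutions $(\zeta_1,\zeta_2,\zeta_3)$ of (\ref{rel}) are spanned by the triples $\zeta_c=P_c'(p)G(p)$. For these triples $\mu=0$. Hence (\ref{rel}) implies (\ref{comp}).

Conversely, assume (\ref{mu}). We claim that the components $\mu_a$ lie in $\MM_v$. For $k=0$ this holds because $W=0$. In the non-resonant case, let $\delta$ be a non-zero meromorphic vector field on $\E$, and let $\mathcal R$ be the space of all meromorphic sections of $M$. It is stable under $\delta$ and contains each $\delta\mu_a$. Differentiating $\sum F_a\mu_a=0$, where $F_a=P_a'/P_1'$, we get
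$$\sum_a(\delta^jF_a)\,\mu_a\in\mathcal R,\qquad j=0,1,2.$$
The Wronskian of the $F_a$ is not zero, so $\mu_a\in\mathcal R$. By non-resonance, a pole of $\mu_a$ at $u_i$ would give a pole of $d\mu_a$ as a section of $L$. This is impossible for $\mu_a\in\PP_v$, and the claim follows.

Now let $\xi=(\xi_1,\xi_2,\xi_3)$ be as in (\ref{rel}). Both $\mu$ and $\xi$ are orthogonal to $P'$, which has no zeros. Therefore $\mu\times\xi=\psi P'$, where $\psi$ is a section of $M\otimes K^2(D)\otimes L^{-1}=K$ with at most simple poles at the $p_j$. Since $(P'\times y_j)\times\xi=-(y_j\cdot\xi)P'$, its residue at $p_j$ is $y_j\cdot\xi(p_j)$. The residue theorem gives
$$\sum_c\langle\xi_c,\zeta_c\rangle=\sum_jy_j\cdot\xi(p_j)=0.\qquad\Box$$

{\bf Remark 1.} For $k=0$ the potentials have the integral form suggested in \cite{O13} and \cite[Proposition 3.3]{O17}. Let $\gamma$ be a compact twisted cycle in $\E\setminus D$, for example a Pochhammer loop, and consider
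$$P_\gamma(z)=\int_\gamma\lambda(t,z)\,dt.$$
Away from $\gamma$ the integral is a section of $M$. Its jumps across $\gamma$ are constants independent of $v$. So its analytic continuation lies in $\PP^0$, and $\hat\zeta P_\gamma\in\MM_v$ for every admissible $\hat\zeta$. Thus $P_\gamma$ is a potential.

If $r\geq1$, all $d_i=1$ and no $s_i$ is an integer, these integrals span all potentials modulo constants. Indeed, if $P_\gamma$ is constant, then the integral is locally constant away from $\gamma$ and vanishes near $D$. This exhibits $\gamma$ as a boundary. The twisted homology group has dimension $2g-2+r$, which is the number of times.

{\bf Remark 2.} Let $k=0$, $g\geq1$ and all $d_i=1$, so that $\sum s_i=1-g$. Let ${\bf q}$ be the Abel map, $\theta$ the Riemann theta function and $E$ the prime form \cite{Fay}. Put $\sigma(z)=\theta({\bf q}(z)-{\bf e})/\prod_{j=1}^gE(z,y_j)$, where ${\bf e}$ is generic and the $y_j$ are the zeros of the numerator. Then, if $\theta(\boldsymbol\eta)\neq0$,
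\begin{equation}\label{theta}
\lambda(t,z)=\frac{\theta({\bf q}(z)-{\bf q}(t)+\boldsymbol\eta)}{\theta(\boldsymbol\eta)E(t,z)}\,\frac{\sigma(t)}{\sigma(z)}\,
\prod_{i=1}^r\frac{E(z,u_i)^{s_i}}{E(t,u_i)^{s_i}}\;e^{{\bf b}\cdot({\bf q}(z)-{\bf q}(t))}.
\end{equation}
Indeed, the right side has weight zero in $z$, and its multipliers do not depend on $z$. At each $v$ we choose ${\bf b}$ and $\boldsymbol\eta$ so that the multipliers along the $a$- and $b$-cycles are those of $\chi$. The right side then lies in $\MM_v$ and has the required pole.

In \cite[Section 5]{O13} the factor $\sigma$ is absent and $\sum s_i=1$. With that normalization the multiplier along the $\alpha$-th $b$-cycle contains the non-constant factor $\exp(-2\pi\sqrt{-1}\,q_\alpha(z))$, so the integrand has to be amended as in (\ref{theta}). With this amendment, Proposition 1 gives the numbers of fields, times and equations stated there. It also accounts for the derivatives with respect to the moduli of $\E$, which are not treated in \cite{O13}.

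{\bf Remark 3.} Suppose that $D$ contains a point $u_0$ with multiplicity one and exponent $1$, and that $\chi$, the $\Omega_i$ and the other exponents are trivial. Then $M=\mathcal O(-u_0)$ and $k=g$. Let $W$ consist of the classes of abelian integrals that are regular on $D$, vanish at $u_0$ and have zero $a$-periods. The potentials are then those of the universal Whitham hierarchy, normalized at $u_0$.

Punctures are not needed at all. For $g\geq2$, $D=0$ and a holomorphically non-trivial flat bundle $M$, we get hierarchies on the moduli space of genus $g$ curves with $k=g-1$ and with $g-1$ times.

{\bf Remark 4.} The last assertion of (c) can fail for a resonant type. Take $g=0$, $D=6\cdot\infty$, $1/x=z+v_1/z+v_2/z^2+v_3/z^3$, $M=\mathcal O(-2\cdot\infty)$ and $\lambda=1/(p-z)$. The potentials $z$, $z^2+2v_1$, $z^3+3v_1z+3v_2$ do not involve $v_3$. Here (\ref{comp}) is the dispersionless KP system of two equations, while (\ref{rel}) has four.

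\section{Classification of potentials}

{\bf Proposition 2.} Let $P_1,\dots,P_N$ be local solutions of (\ref{pot}), with some $\lambda$, for the GT structure on $M_{g,D}$. Suppose that the ratios $F_a=P_a'/P_1'$ extend meromorphically to $X$ and are not all constant on the fibers. Then there are a type with $H^0(M)=0$ and a subbundle $W$ as in Section 4 such that the $P_a$ are potentials of $(M,W)$.

{\bf Proof.} {\it The type.} Let $w=dP_1$. The function $\rho=\DD(p)w/w$ is meromorphic in $p$ and $z$ by (\ref{speed}). By (\ref{lie}), $\alpha=w'/w$ is then meromorphic on $X$. So $w$ continues along every path that avoids the poles of $\alpha$, with multipliers that do not depend on $z$. Since $\rho$ is single-valued, these multipliers are annihilated by all $G(p)$. Hence they are constant.

Let $y$ be one of the $u_i$ or a section disjoint from $D$. By (\ref{proj}) we may assume that the $F_a$ are holomorphic along $y$. For generic $p$ some $F_a(p)$ differs from $F_a(y)$, so $\rho$ is holomorphic at $z=y$ by (\ref{speed}). Write $\alpha=\sum_{j\leq e}\alpha_j(v)x^{-j}$ with $\alpha_e\ne0$. If $e>d_y$, the coefficient of $x^{-(e-d_y+1)}$ in (\ref{liez}) gives
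$$G(p)\alpha_{e-d_y+1}+(d_y-e)\,\alpha_e\,f_y(p)=0.$$
This contradicts parts (a) and (c) of Lemma 1. Therefore $e\leq d_y$, and $f\alpha$ is holomorphic at $y$. Now (\ref{liez}) gives $G(p)\alpha_j=0$ for $j\geq1$, so the principal part of $\alpha$ is constant.

Thus, with this normalization, $w$ is holomorphic and non-zero at $y$ if $y\notin D$. At $y=u_i$ it equals $x_i^{s_i-d_i}\exp\Omega_i(1/x_i)\,dx_i$ times a unit, with constant $s_i$ and $\Omega_i$. We have found a type for which the $dP_a$ are holomorphic sections of $L$ without common zeros.

{\it Vanishing of $H^0(M)$.} Fix $z$. By Lemma 1(b), the expression $\lambda(p,z)=\DD(p)P_a(z)/P_a'(p)$ is, in $p$, a section of $K^2(D+z)\otimes L^{-1}=KM^{-1}(z)$. Its residue at $p=z$ is $1$. For $\varphi\in H^0(M)$, the residue theorem applied to $\varphi(p)\lambda(p,z)$ gives $\varphi(z)=0$. So $H^0(M)=0$, and Lemma 2 applies.

{\it The subbundle $W$.} Let $\kappa(p)\in H_v$ be the class of $\lambda(p,\cdot)$, and let $W_v$ be the span of all $\kappa(p)$. By (\ref{pot}),
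\begin{equation}\label{kappa}
\nabla_{G(p)}[P_a]=P_a'(p)\,\kappa(p).
\end{equation}
The left side belongs to $H^0(K^2(D))\otimes H_v$, and the $dP_a$ have no common zeros. Hence $\kappa\in H^0(KM^{-1})\otimes H_v$, and $\dim W_v\leq k$. On the other hand, $\pi(\kappa(p))$ is the class of a simple pole at $p$, and these classes span $H^1(M)$ by Serre duality. So $\pi$ maps $W_v$ isomorphically onto $H^1(M)$.

By (\ref{kappa}), $\nabla_\zeta[P_a]\in W$ for every $\zeta$. Since $\nabla$ is flat, we get $[\nabla_{G(p_1)},\nabla_{G(p_2)}][P_a]\in W$. This means that
$$P_a'(p_2)\,\nabla_{G(p_1)}\kappa(p_2)\equiv P_a'(p_1)\,\nabla_{G(p_2)}\kappa(p_1)\pmod W\quad\text{for all }a.$$
For generic $p_1,p_2$ the vectors $(P_a'(p_1))_a$ and $(P_a'(p_2))_a$ are linearly independent. Hence $\nabla_{G(p_1)}\kappa(p_2)\in W$. So $W$ is flat, and the classes of the $P_a$ in $H/W$ are flat. $\Box$

\section{Classification of integrable systems}

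We now start from an arbitrary GT structure and speeds $F_a$ satisfying (\ref{speed}). No pseudo-potential is assumed. We impose three conditions.

\begin{itemize}
\item[(H1)] The dispersion curve is algebraic, in the following sense. The fibration $X\to B$ is a family of compact connected curves. The $F_a$ and the ratios of the components of $G(p)$ are meromorphic on $X$. The map $(F_1:\dots:F_N)$ sends each fiber birationally onto its image.
\item[(H2)] The dispersion curve is not a line.
\item[(H3)] The vectors $G(p)$ span $T_vB$.
\end{itemize}

{\bf Remark 5.} Condition (H1) holds in the setting of \cite[Section 2.1]{OS3}. There $N=3$, and the matrix $\sum F_aA_a$ has no kernel for generic values of the $F_a$ and a one-dimensional kernel at a generic point of the dispersion curve. One takes for $X$ the family of normalizations of these curves. Condition (H3) is harmless. By (\ref{gt}) the span of the $G(p)$ is an integrable distribution, and every reduction stays in one of its leaves.

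{\bf Lemma 3.} The objects $\DD(p)$ and $\rho$ extend meromorphically to $X\times_BX$. There are a local 1-form $w$, with $\alpha=w'/w$ meromorphic on $X$, and a quadratic differential $c(p)$ independent of $z$, such that
\begin{equation}\label{wc}
\rho(p,z)=\frac{\DD(p)w}{w}+c(p),\qquad \DD_1c(p_2)=\DD_2c(p_1).
\end{equation}

{\bf Proof.} By (H2) we can choose two speeds $F,\tilde F$ such that $1,F,\tilde F$ are linearly independent. Eliminating $\rho$ from their equations (\ref{speed}) gives a linear equation for $f$. The coefficient of $f$ is
$$F'(z)\big(\tilde F(p)-\tilde F(z)\big)-\tilde F'(z)\big(F(p)-F(z)\big),$$
which is not identically zero. So $\DD(p)/G_l(p)$ is meromorphic for any non-zero component $G_l$. Its residue on the diagonal shows that $G_l$ is meromorphic too. The first assertion follows, and (\ref{gt}) and (\ref{speed}) hold globally.

Apply (\ref{sym}) to $\varphi=F_a$ and use (\ref{speed}). For generic points the vectors $(F_a(p_1)-F_a(z))_a$ and $(F_a(p_2)-F_a(z))_a$ are independent by (H2). Comparing the coefficients of the second one gives
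$$\DD_1\rho(p_2,z)=\rho(p_2,z)\rho(p_1,p_2)+\rho(p_1,z)\rho(p_2,p_1)-\rho(p_1,z)\rho(p_2,z).$$
The right side is symmetric in $p_1,p_2$, so $\DD_1\rho(p_2,z)=\DD_2\rho(p_1,z)$. This is a form of Tsarev's semi-Hamiltonian property \cite{Ts}.

By (\ref{speed}), near the diagonal $\rho=(p-z)^{-2}+\alpha(z)(p-z)^{-1}+O(1)$ with meromorphic $\alpha$. Under changes of the coordinate, $\alpha$ transforms as the logarithmic derivative of a 1-form. Choose a local form $w$ with $w'/w=\alpha$, and put $c(p,z)=\rho-\DD(p)w/w$. By (\ref{lie}), $c$ is holomorphic on the diagonal.

Applying (\ref{sym}) to a primitive of $w$ shows that $\DD(p)w/w$ has the same symmetry as $\rho$. Hence $\DD_1c(p_2,z)=\DD_2c(p_1,z)$. The only term of this identity that can have a pole at $z=p_1$ is $f(p_1,z)c_z(p_2,z)$. Therefore $c_z=0$. $\Box$

It follows from (\ref{wc}) and (\ref{liez}) that, on the whole curve,
\begin{equation}\label{rz}
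\rho_z=G(p)\alpha+(f\alpha)_z+f_{zz}.
\end{equation}

{\bf Lemma 4.} For generic $p$, the only pole of $\DD(p)$ on the fiber is $z=p$.

{\bf Proof.} Suppose that $f(p,z)$ has a pole of order $l\geq1$ at $z=y\ne p$.

Assume first that $y$ moves with $p$. For generic $p$, both $\alpha$ and the $F_a$ are holomorphic at $y$. By birationality, $F_a(p)\neq F_a(y)$ for some $a$. So $\rho$ has a pole of order at most $l$ by (\ref{speed}). Then $f_{zz}$ is the only term of (\ref{rz}) with a pole of order $l+2$, a contradiction.

Hence $y=y(v)$ is a section. Choose $z$ vanishing along it, and use (\ref{proj}) to make the $F_a$ holomorphic there. By (H2), on a given fiber there are two non-zero linear combinations $F,\tilde F$ of the functions $F_a-F_a(y)$ that vanish at $y$ to different orders. If $\rho$ had a pole at $y$, then by (\ref{speed}) both $fF'$ and $f\tilde F'$ would have a pole of the same order as $\rho$. This is impossible, so $\rho$ is holomorphic at $y$.

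Let $e\geq0$ be the order of the pole of $\alpha$ along $y$. By (\ref{rz}), $(f\alpha+f_z)_z$ has a pole of order at most $e$. If $e\geq2$, its order would be $l+e+1$. So $e\leq1$. The coefficient of $z^{-l-1}$ in $f\alpha+f_z$ must then vanish, which gives ${\rm res}_y\,\alpha=l$. Thus $w$ continues to a form with a zero of order $l$ along $y$. We can therefore choose $z$ so that $w=dx$, where $x=z^\nu$ and $\nu=l+1\geq2$.

The function $\phi=\DD(p)x=\nu z^lf$ is holomorphic in $z$. Write $\phi=\sum\phi_jz^j$, with $\phi_0\neq0$, and $F_a=\sum F_{a,j}(v)z^j$. By (\ref{wc}), equation (\ref{speed}) becomes
\begin{equation}\label{puis}
G(p)F_a+\phi\,\frac{dF_a}{dx}=\Big(\frac{d\phi}{dx}+c(p)\Big)\big(F_a(p)-F_a\big).
\end{equation}
By birationality, the $F_a$ are not all functions of $x$. Let $j$ be the least exponent not divisible by $\nu$ for which the vector $(F_{a,j})_a$ is not identically zero, and fix $v$ at which it is not zero. Let $i\leq\infty$ be the least exponent not divisible by $\nu$ that occurs in $\phi$. Put $m=\min(i,j)$.

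Consider the coefficient of $z^{m-\nu}$ in (\ref{puis}). On the left only $\phi_0\,d(F_{a,m}z^m)/dx$ contributes, and on the right only $(F_a(p)-F_a(y))\,d(\phi_mz^m)/dx$. So
$$\phi_0F_{a,m}=\phi_m\big(F_a(p)-F_a(y)\big)\quad\text{for all }a.$$
If $m<j$, the left side vanishes and $\phi_m\ne0$, which is false for generic $p$. If $m=j$, then for generic $p$ the vector $(F_a(p)-F_a(y))_a$ is proportional to the fixed vector $(F_{a,j})_a$. The dispersion curve is then a line, contrary to (H2). $\Box$

By Lemma 4, the polar divisor of $\DD$ on $X\times_BX$ consists of the diagonal and of sections $p=u_i(v)$, with some multiplicities $d_i$. Put $D=\sum d_iu_i$, and let $g$ be the genus of the fibers.

{\bf Proposition 3.} Under (H1)--(H3), there is a local submersion $\Phi:M_{g,D}\to B$ that pulls $X$ back to the universal curve and carries the GT structure of Lemma 1 to the given one. Its fibers are the local orbits of a Lie algebra of changes of the jets $x_i$ with constant coefficients. In particular, if all the poles are simple, the given GT structure is that of the moduli space of genus $g$ curves with $r$ marked points.

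{\bf Proof.} If $\delta\in H^0(K^{-1}(-D))$, then $\delta(p)f(p,z)$ is a 1-form in $p$ whose only possible pole is a simple one at $z$. Its residue $\delta(z)$ must vanish. So $H^0(K^{-1}(-D))=0$, and $M_{g,D}$ is defined.

Use a coordinate vanishing along $u_i$ for the point $p_2$. Choose $\varphi$ and a generic $z$ such that $\DD(p_2)\varphi(z)$ has a pole of order exactly $d_i$ at $p_2=0$. In (\ref{sym}), only the term $f(p_1,p_2)\p_{p_2}(\DD(p_2)\varphi)$ can have a pole of order $d_i+1$. Hence $f(p_1,0)=0$, that is, $\DD(p)$ is tangent to the section $u_i$.

Let $\tilde B\to B$ be the bundle of all jets $x_i$ modulo $x_i^{d_i}$. Since $\DD(p)$ is tangent to the sections $u_i$, it induces a lift $\tilde G(p)$ of $G(p)$ to $\tilde B$. The lift is determined by the condition $(\tilde G(p)+f(p,z)\p_z)x_i=O(x_i^{d_i})$. This prolongation preserves brackets and is linear over functions on $B$. So $\tilde G$ satisfies (\ref{gt}), and the span $\Delta\subset T\tilde B$ of the $\tilde G(p)$ is involutive.

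The new components of $\tilde G(p)$ are linear combinations of the Taylor coefficients of $f(p,z)$ at $z=u_i$ of order less than $d_i$. Near $p=z=u_i$, the function $f-1/(p-z)$ has no poles except one of order at most $d_i$ at $p=u_i$. The Taylor coefficients of $1/(p-z)$ in question also have poles of order at most $d_i$. So all components of $\tilde G(p)$ belong to $H^0(K^2(D))$, and ${\rm rank}\,\Delta\leq\dim M_{g,D}$.

Consider the classifying map $\tilde B\to M_{g,D}$. By Lemma 4, it sends $\tilde G(p)+f(p,z)\p_z$ to an admissible field whose only pole is $\p_z/(p-z)$. This is the field of Lemma 1. By Lemma 1(a), $\Delta$ is therefore mapped onto the tangent space of $M_{g,D}$, and by the bound on its rank it is mapped isomorphically. So a leaf of $\Delta$ is locally identified with $M_{g,D}$. Let $\Phi$ be the projection of this leaf to $B$. It is a submersion by (H3).

Infinitesimal changes of the $x_i$ with constant coefficients span the tangent spaces to the fibers of $\tilde B\to B$, and they commute with all $\tilde G(p)$. The flows of the $\tilde G(p)$ preserve $\Delta$ and connect any two nearby points of the leaf. Hence the same changes are tangent to the leaf at each of its points, and they form a Lie algebra. If all $d_i=1$, then $\tilde B=B$ and $\Phi$ is a local isomorphism. $\Box$

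{\bf Proposition 4.} Let the system (\ref{sys}) be integrable by hydrodynamic reductions, with (H1)--(H3). Let $D^+=D+u_0$, where $u_0$ is one more point, and let $\Phi^+:M_{g,D^+}\to B$ be the submersion obtained by forgetting $u_0$ and applying $\Phi$.

(a) There are a pair $(M,W)$ on $M_{g,D^+}$ and potentials $P_1,\dots,P_N$ of this pair such that $F_a=P_a'/P_1'$. Each equation of (\ref{sys}) pulls back to one of the equations (\ref{rel}). So $\Phi^+$ maps solutions of (\ref{rel}) to solutions of (\ref{sys}). Every reduction of (\ref{sys}) given by (\ref{gts}) is locally the image of a reduction of (\ref{rel}).

(b) If the speeds come from potentials satisfying (\ref{pot}), the extra point is not needed. The pull-backs of these potentials by $\Phi$ are potentials of a pair $(M,W)$ on $M_{g,D}$.

{\bf Proof.} Pull all the data back to $M_{g,D}$. Then (b) follows from Proposition 2.

To prove (a), fix a generic $z$. For each $p\neq z$ some $F_a(p)$ differs from $F_a(z)$. By (\ref{speed}) and Lemma 1(b), the poles of $\rho(p,z)$ in $p$ are therefore bounded by $D+2z$. The same is true of $\DD(p)w/w$. Their difference $c(p)$ does not depend on $z$, so $c\in H^0(K^2(D))$.

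By Lemma 1(a), $c(p)=\langle\omega,G(p)\rangle$ for a 1-form $\omega$ on $M_{g,D}$. Denote its exterior derivative by $d_B\omega$. Then (\ref{wc}) and (\ref{gt}) give
$$0=\DD_1c(p_2)-\DD_2c(p_1)=d_B\omega\big(G(p_1),G(p_2)\big).$$
So $\omega$ is closed. Multiplying $w$ by $\exp\int\omega$, we achieve $\DD(p)w=\rho w$. Together with (\ref{speed}), this gives
$$\DD(p)(F_aw)=F_a(p)\,\rho\,w.$$

Add a point $u_0$ in the domain of $w$, and put $P_a(z)=\int_{u_0}^zF_aw$. Let $p$ lie outside a small disc around $u_0$. In this disc the function $\DD(p)P_a-F_a(p)\DD(p)P_1$ has zero differential. It vanishes at $u_0$, because on $M_{g,D^+}$ the field $\DD(p)$ is tangent to the section $u_0$, along which $P_a=0$. So it vanishes identically, and by continuation this holds for all $p$. Thus (\ref{pot}) holds with $\lambda=\DD(p)P_1(z)/P_1'(p)$. Proposition 2 now provides $(M,W)$.

An equation of (\ref{sys}) is a collection of covectors on $B$. Their pull-backs $\xi_a$ satisfy $\sum\xi_a\,dP_a=0$ by (\ref{char}), so the equation is one of (\ref{rel}). Finally, given a solution of (\ref{gts}) on $B$, consider the equations $\p_iv=\beta_iG(p_i)$ for the additional fields of $M_{g,D^+}$. They are compatible by Lemma 1, and solving them lifts the reduction. $\Box$

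{\bf Remark 6.} The hypotheses exclude Gibbons--Tsarev systems without a pole on the diagonal, which correspond to the weakly nonlinear systems of \cite{OS3}, and dispersion curves that are lines. We make no claim about these. If the characteristic variety of (\ref{sys}) is reducible, Proposition 4 applies separately to each component that carries reductions as above.

{\bf Remark 7.} In Proposition 4(a) the potentials may depend on the added fields. We do not determine when they can be chosen to descend to $B$, as they do for two equations with two unknowns \cite{FK2}. It would also be useful to list the pairs $(M,W)$ whose potentials are invariant under a non-zero Lie algebra of changes of the jets.

\end{document}
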